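\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}\newcommand{\ZZ}{\mathbb Z}\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}\newcommand{\cE}{\mathcal E}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}\newcommand{\cL}{\mathcal L}
\newcommand{\sL}{\mathsf L}\newcommand{\sR}{\mathsf R}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\dv}{div}

\title{Lax Formalisms of Arbitrary Rank\\ for the Elliptic Difference Painlev\'e Equation}
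\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $n\ge2$ and every reduced fraction $d/r$, we construct a Lax system of
rank $nr$ in $n-1$ spectral variables whose compatibility is equivalent to the
$r$-th iterate of the elliptic Painlev\'e equation, in any direction. For $d=-1$
the spectral equations are written in closed form in terms of curves on
$\PP^1\times\PP^1$. In particular we obtain an explicit Lax pair of order $2r$
for every $r$.
\end{abstract}

\section{Introduction}

In Sakai's classification \cite{Sakai}, a discrete Painlev\'e equation is a
translation in an affine Weyl group acting on a family of rational surfaces. The
most general family has symmetry $E_8^{(1)}$, and its translations are the
elliptic Painlev\'e equations.

Yamada \cite{Y} found a Lax pair of order two for the translation $T_{E_2-E_1}$
by reading the linear equations as curves of bi-degree $(3,2)$ in the Painlev\'e
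variables. Other constructions of order two are given in \cite{R1,NTY,OR}; see
also the survey \cite{KNY}.

The strongest general result known to us is due to Rains \cite{R2}. Using derived
equivalences of noncommutative surfaces, he proved that the elliptic Painlev\'e
equation has a Lax pair for every rational number, of order twice the
denominator. This is an existence theorem. The introduction of his monograph
\cite{R3} says of these pairs, for all types in Sakai's list: ``None of the cases
with nontrivial denominator have been worked out explicitly!'' (For other linear
problems of higher rank, see \cite{LOZ} for $P_{\rm VI}$ and \cite{N} for the
$q$-difference case $E_8^{(1)}$.)

Here we extend the compatibility theorem of \cite{Y} to a family of Lax systems
indexed by an integer $n\ge2$ and a reduced fraction $d/r$, $r\ge1$
(Theorem~\ref{thm:main}). The system has rank $nr$ and $n-1$ spectral variables,
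and it governs the $r$-th power of every translation.
\begin{itemize}\itemsep=0pt
\item For $n=2$ we have one pair of order $2r$ for each fraction, as in Rains'
theorem. The new point is a closed formula, for $d=-1$ and every denominator $r$.
\item The systems with $n\ge3$ appear to be new. Those with $r=1$ give explicit
linear problems of every rank $n$ for the elliptic Painlev\'e equation itself.
\item In all cases, the existence of \emph{any} nonzero elliptic deformation
matrix forces the Painlev\'e equation, at every point of the space of initial
conditions.
\end{itemize}
For $d\not\equiv-1 \pmod r$ we give a finite recursion rather than a closed formula.
For $n=2$ we do not prove that our equations are gauge equivalent to those of
\cite{R2}, and no result of that paper is used.

Our method is to modify vector bundles on Sakai's surface along its anticanonical
curve. Modifications on the curve of the spectral variable are the basic tool of
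\cite{AB}. Restriction of exceptional bundles to an anticanonical curve is a
standard technique (see \cite{KO}), and the use of mutations to vary $d/r$ was
suggested by the derived equivalences of \cite{R2}.

Section~\ref{sect:ell} fixes the geometric setting, and Section~\ref{sect:lax}
introduces the Lax equations. Section~\ref{sect:rel} collects the facts on vector
bundles from which the compatibility is deduced in Section~\ref{sect:comp}.
Appendix~\ref{sect:slopes} constructs the bundles for general $d/r$.

We end the introduction with the case $n=2$, $d=-1$, which can be stated with
polynomials alone. Let $P_u=(f_u,g_u)$ parametrize the curve $C$ of bi-degree
$(2,2)$ through eight points $P_i=P_{u_i}$, with $f_u=f_{h_1-u}$ and
$g_u=g_{h_2-u}$. Put
\[
\delta=2h_1+2h_2-u_1-\cdots-u_8,\qquad q=r\delta .
\]
Let $P\notin C$ be the Painlev\'e variable. The unknown $L(z)$ is a polynomial in
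$(f,g)$ of bi-degree $(2r+1,2r)$ which vanishes to order $r$ at $P_1,\dots,P_8$
and vanishes at $P_z$ and at $P$. Such polynomials form a space of dimension
$2r$. The Lax pair is
\begin{align}
&(g-g_z)\,L(z+q)=(g-g_{h_1-z})\,L(z)\quad\text{on the line } f=f_z,\label{eq:I1}\\
&\dot L(z)(P_1)=R[L(z)](P).\label{eq:I2}
\end{align}
Here $R[L]$ is the unique polynomial of bi-degree $(2r,2r)$ which vanishes to
order $r$ at $P_1,P_3,\dots,P_8$ and to order $r-1$ at $P_2$, and has the same
Taylor terms of degree $r$ at $P_1$ as $L$. The polynomial $\dot L(z)$ is the
unknown of \eqref{eq:I1} for the parameters $(u_1-q,u_2+q,u_3,\dots,u_8)$ and a
point $P'$.

\begin{proposition}\label{prop:intro}
Assume the genericity condition \eqref{eq:G} below. There is a linear map
$L(z)\mapsto\dot L(z)$, elliptic in $z$, which satisfies \eqref{eq:I2} and
intertwines the two equations \eqref{eq:I1}, if and only if
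$P'=T_{E_2-E_1}^{\,r}(P)$.
\end{proposition}

Equation \eqref{eq:I1} says that the curves $L(z)=0$ and $L(z+q)=0$ meet the line
$f=f_z$ in the same $2r-1$ residual points. For $r=1$ there is one such point,
the point $Q_z$ of \cite{Y}, and we recover Yamada's pair in another
normalization.

\section{The surface and the Painlev\'e equation}\label{sect:ell}

Let $X$ be the blow-up of $\PP^1\times\PP^1$ at $P_1,\dots,P_8$, which we take to
have finite coordinates. The lattice $\Pic X$ has the basis
$H_1,H_2,E_1,\dots,E_8$, where $H_1$ and $H_2$ are the classes of $f={\rm const}$
and $g={\rm const}$. We assume that $C$ is smooth, and write $C$ also for its
strict transform and for its class $-K_X$. Let $\varphi$ be its equation, and put
\[
U=X\setminus C,\qquad N=\cO_C(C).
\]
For a line bundle on $C$ or on $X$, let $\sigma$ be the sum of the parameters of
its divisor on $C$, modulo periods. Thus $\sigma(H_i)=h_i$, $\sigma(E_j)=u_j$ and
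$\sigma(C)=\delta$.

Put $\Lambda=C^\perp\subset\Pic X$. Then $\Lambda/\ZZ C$ is the negative definite
$E_8$ lattice. A root is an element $\beta\in\Lambda$ with $\beta^2=-2$.
Throughout the paper we assume
\begin{equation}\label{eq:G}
\sigma(\beta)\ne0\quad\text{for all }\beta\in\Lambda\setminus\{0\}
\text{ with }\beta^2\ge-4 .
\end{equation}
In particular $\delta$ has infinite order. By adjunction, an irreducible curve
disjoint from $C$ would violate \eqref{eq:G}, so \emph{$U$ contains no complete
curve}. Restriction to $C$, Serre duality and Riemann--Roch give
\begin{equation}\label{eq:coh}
H^*(\cO(mC))=H^0(\cO(mC))=\CC\varphi^m\quad(m\ge0),\qquad
H^*(\cO(\beta))=0\quad(\beta\text{ a root}).
\end{equation}
If $D$ is a smooth rational curve with $D\cdot C=n>0$, then $H^*(\cO(-D))=0$, and
so $H^*(\cO(D-C))=0$. By induction on $j\ge0$, the bundle $\cO(D+jC)$ has no
higher cohomology, and
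\begin{equation}\label{eq:seq}
0\to H^0(\cO(D+(j-1)C))\xrightarrow{\ \varphi\ }H^0(\cO(D+jC))
\to H^0(\cO_C(D+jC))\to0
\end{equation}
is exact. Hence $h^0(\cO(D+jC))=n(j+1)$.

For $\alpha\in\Lambda$, the translation $T_\alpha\in W(E_8^{(1)})$ is given by
\begin{equation}\label{eq:Kac}
T_\alpha(\beta)=\beta+(C\cdot\beta)\alpha-
\Big((C\cdot\beta)\frac{\alpha^2}{2}+\alpha\cdot\beta\Big)C,
\qquad T_\alpha^r=T_{r\alpha}.
\end{equation}
Since $X$ has no $(-2)$-curves, every element of $W(E_8^{(1)})$ takes the basis
$H_i,E_j$ to the basis of another blow-down $X\to\PP^1\times\PP^1$ \cite{Sakai}.
The elliptic Painlev\'e equation for $T_\alpha$ is the resulting change of
coordinates on $X$.

We fix $r\ge1$, put $q=r\delta$, and mark with a dot the objects built from the
blow-down for $T_\alpha^r$. Both blow-downs have the same source $X$. So the old
coordinates of $P\in U$ and the new coordinates of $P'\in U$ solve the equation
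$T^r_\alpha$ exactly when $P'=P$ in $X$.

For $\alpha=E_2-E_1$, the new coordinates can be chosen so that $C$ keeps the
parametrization $(f_u,g_u)$. By \eqref{eq:Kac}, we then have $\dot u_1=u_1-q$,
$\dot u_2=u_2+q$, $\dot u_k=u_k$ for $k>2$, and on $C\subset X$
\begin{equation}\label{eq:par}
(\text{old parameter})=(\text{new parameter})+r(u_2-u_1+q).
\end{equation}

\section{The Lax equations}\label{sect:lax}

We begin with the explicit equations. Write $n=2+2k-\varepsilon$ with
$\varepsilon\in\{0,1\}$, and put
\[
D=H_1+kH_2-\varepsilon E_3,\qquad \Phi=H^0(\cO(D+rC)).
\]
The system $|D|$ has no base points and $D\cdot C=n$. Its general member is a
smooth rational curve with coordinate $g$. The space $\Phi$ consists of the
polynomials of bi-degree $(2r+1,2r+k)$ vanishing to order $r$ at each $P_i$, and
to order $r+\varepsilon$ at $P_3$.

The spectral variable is $z=(z_1,\dots,z_n)$, with $\sum z_a=\sigma(D)+q$. Let
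$\Phi_z$ be the space of $L\in\Phi$ whose restriction to $C$ vanishes on
$\sum P_{z_a}$. By \eqref{eq:seq} it has dimension $nr+1$. It contains
$\varphi^rH^0(\cO(D))$, so for every $P\in U$ the space
\[
\Phi_z(P)=\{L\in\Phi_z: L(P)=0\}
\]
has dimension $nr$. Let $e_1,\dots,e_n$ be the standard basis of $\ZZ^n$.

\begin{definition}
Let $\Gamma_j\in|D|$ be the unique curve that meets $C$ at the $n$ points with
parameters $z-qe_j$. The first Lax equation, for $L(z)\in\Phi_z(P)$, is
\begin{equation}\tag{L1}
(g-g_{z_i})\,L(z+qe_i-qe_j)=(g-g_{z_j-q})\,L(z)\quad\text{on }\Gamma_j
\qquad(i\ne j).
\end{equation}
\end{definition}

For $n=2$, $(z_1,z_2)=(z,h_1+q-z)$ and $(i,j)=(1,2)$, this is \eqref{eq:I1}.
Since $mC+E_2-E_1$ is a root, \eqref{eq:coh} shows that restriction is an
isomorphism
\begin{equation}\label{eq:R}
H^0(\cO(mC+E_2))\xrightarrow{\ \sim\ }H^0(\cO_{E_1}(m)).
\end{equation}
Thus $R[L]$ in \eqref{eq:I2} is well defined, by the rule
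$R[L]|_{E_1}=L|_{E_1}$.

The spaces $\Phi_z(P)$ will turn out to be the fibres of a vector bundle on $X$,
and this leads to the general definition. Recall that $(G_1,\dots,G_m)$ is an
\emph{exceptional collection} in the derived category of $X$ if
$\Ext^*(G_i,G_i)=\CC$ and $\Ext^*(G_j,G_i)=0$ for $i<j$. We put
$\deg G=c_1(G)\cdot C$ and $\nu(G)=(\rk G,\deg G)$. The slope of $G$ is
$\deg G/\rk G$.

\begin{definition}\label{def:adm}
An exceptional pair of vector bundles $(\cQ,\cE)$ is \emph{admissible of type}
$(n,r,d)$, where $\gcd(r,d)=1$, if
\[
\Ext^*(\cQ,\cE)=\Ext^1(\cQ,\cE)=\CC^n,\qquad \nu(\cQ)+\nu(\cE)=(nr,nd),
\]
and, when $n=2$, $c_1(\cQ)+c_1(\cE)\notin2\Pic X+\ZZ C$.
\end{definition}

Lemma~\ref{lem:expl} and Proposition~\ref{prop:all} attach to the basis $H_i,E_j$
an admissible pair of each type. We always use these pairs. Their Chern classes
are fixed integer combinations of the basis. Let
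\begin{equation}\label{eq:ext}
0\to\cE\boxtimes\cO\to\cF\xrightarrow{\ y\ }\cQ\boxtimes\cO(-1)\to0
\end{equation}
be the universal extension on $X\times\PP^{n-1}$, and let $F_x$ be its member at
$x\in\PP^{n-1}$. Then $\rk F_x=nr$ and $\chi(F_x,F_x)=2-n$.

By Atiyah's theorem \cite{At}, for each $u$ there is a unique stable bundle $V_u$
on $C$ of rank $r$ and degree $d$ with
\[
\sigma(\det V_u)=c-u,\qquad c=\tfrac12r(r+1)\delta .
\]
Note that $V_u\otimes N^{-1}\cong V_{u+q}$. The space of spectral variables is
the $(n-1)$-dimensional torus
\[
Z=\Big\{(z_1,\dots,z_n):\ \sum z_a=nc-\sigma(\det F_x)\Big\}.
\]
Lemma~\ref{lem:fam} gives a finite map $\pi:Z\to\PP^{n-1}$, and we write
$F_z=F_{\pi(z)}$.

\begin{definition}\label{def:gen}
The Lax equations of type $(n,r,d)$, for $Y(z)\in F_z|_P$, are
\begin{equation}\label{eq:Lax}
Y(z+q\lambda)=A_\lambda(z;P)\,Y(z)\quad(\lambda=e_i-e_j),\qquad
\dot Y(\dot z)=B(z;P)\,Y(z).
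\end{equation}
Here $A_\lambda(z;P)$ and $B(z;P)$ are the values at $P\in U$ of isomorphisms of
vector bundles
\[
A_\lambda(z):F_z|_U\to F_{z+q\lambda}|_U,\qquad
B(z):F_z|_U\to\dot F_{\dot z}(-d\alpha)|_U ,
\]
and $z\mapsto\dot z$ is a translation. We trivialize the fibre of $\cO(d\alpha)$
at $P$.
\end{definition}

Section~\ref{sect:comp} shows that these isomorphisms exist and are unique up to
scalar functions of $z$.

\section{Some properties of the bundles}\label{sect:rel}

We use the following standard facts.

\smallskip
(E) \emph{Bundles on $C$} \cite{At}, \cite[Section 3]{Br}. Simple bundles are
stable, indecomposable bundles are semistable, and tensor products of semistable
bundles are semistable. For non-isomorphic stable bundles $V,V'$, the space
$\Ext^*(V,V')$ lies in a single degree, and its Euler characteristic is
$\chi_C(V,V')=\rk V\deg V'-\rk V'\deg V$. There is an autoequivalence $\Psi$ of
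$D^b(C)$ which takes each $V_u$ to the skyscraper sheaf at $P_u$.

\smallskip
(M) \emph{Mutations} \cite{Bo}. An exceptional collection stays exceptional when
neighbours $(G,G')$ are replaced by $(\sL_GG',G)$ or by $(G',\sR_{G'}G)$, where
\[
\sL_GG'={\rm Cone}\big(\Ext^*(G,G')\otimes G\to G'\big),\qquad
\sR_{G'}G={\rm Cone}\big(G\to\Ext^*(G,G')^\vee\otimes G'\big)[-1].
\]
By Serre duality, $(G_1,\dots,G_m)$ is exceptional if and only if
$(G_2,\dots,G_m,G_1(C))$ is.

\begin{lemma}\label{lem:res}
If $(G,G')$ is an exceptional pair of bundles, then $G|_C$ and $G'|_C$ are stable
and $\Ext^*(G,G')=\Ext^*_C(G|_C,G'|_C)$.
\end{lemma}
\begin{proof}
By Serre duality, $\Ext^*(G,G'(-C))=0$ and $\Ext^*(G,G(-C))$ lies in degree $2$.
The restriction sequence gives the stated equality and $\End(G|_C)=\CC$. The same
holds for $G'$.
\end{proof}

\begin{lemma}\label{lem:fam}
There is an isomorphism $Z/S_n\cong\PP^{n-1}$ such that $F_z|_C$ is semistable
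with stable factors $V_{z_1},\dots,V_{z_n}$. It is their direct sum if the $z_a$
are distinct. Moreover
\[
\End F_x=\CC,\qquad\Hom(F_x,F_{x'})=0\quad(x\ne x'),\qquad \Hom(F_x,\cQ)=\CC y .
\]
\end{lemma}
\begin{proof}
Definition~\ref{def:adm} and Lemma~\ref{lem:res} give
\begin{equation}\label{eq:chi}
\chi_C(\cE|_C,V_u)=\chi_C(V_u,\cQ|_C)=1 .
\end{equation}
A simple object of $D^b(C)$ is a shifted simple sheaf. Hence $\Psi(\cE|_C)=M_1$
and $\Psi(\cQ|_C)=M_0[1]$ for line bundles $M_0,M_1$, and
$\Ext^1(\cQ,\cE)=\Hom(M_0,M_1)$. So $\PP^{n-1}$ is a complete linear system of
degree $n$ on $C$, and $\Psi(F_x|_C)$ is the structure sheaf of the divisor $x$.
This proves the first two claims.

Since $\Hom(\cE,\cQ)=\Hom(\cQ,\cE)=0$, a map $F_x\to F_{x'}$ is determined by two
scalars, acting on $\cE$ and on $\cQ$, which must match the two nonzero extension
classes. A map $F_x\to\cQ$ kills $\cE$. The remaining claims follow.
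\end{proof}

Let $F$ be any bundle such that $F|_C$ is semistable with factors
$V_{z_1},\dots,V_{z_n}$. We call a subsheaf $G\subset F$ \emph{critical} if it is
saturated, has slope $d/r$, and $0\ne G\ne F$.

\begin{lemma}\label{lem:sub}
A critical subsheaf $G$ is a bundle, and $G|_C$ is a subbundle of $F|_C$ with
factors $V_{z_a}$, $a\in I$, for a proper nonempty set $I$, called the type of
$G$. We have $\sum_{a\in I}z_a\in\sigma(\Pic X)$. If a nonzero map between two
such bundles $F,F'$ is not injective, then its kernel and the saturation of its
image are critical.
\end{lemma}
\begin{proof}
A saturated subsheaf of a bundle is reflexive, hence locally free, and it remains
a subsheaf after restriction to $C$. Saturation does not lower the degree,
because $C$ is nef. Therefore
\begin{equation}\label{eq:slope}
\text{a bundle that is semistable on $C$ has no subsheaf of larger slope.}
\end{equation}
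If the slopes are equal, $G|_C$ is a subobject of $F|_C$ in the abelian category
of semistable bundles of slope $d/r$. This gives the type, and $\sigma(\det G)$
gives the relation. For the last claim, apply \eqref{eq:slope} to the kernel in
$F$ and to the image in $F'$.
\end{proof}

We call $z$ \emph{general} if $z_a-z_b\notin\ZZ\delta$ for $a\ne b$, and no
proper nonempty partial sum of the $z_a$ lies in $\sigma(\Pic X)$. This excludes
countably many divisors of $Z$. The next lemma produces all the Lax matrices.

\begin{lemma}\label{lem:uniq}
Let $z$ be general. Let $F,F'$ be bundles with $c_1(F)=c_1(F')$,
$\chi(F,F)=\chi(F',F')=2-n$ and $F|_C\cong F'|_C\cong\bigoplus V_{z_a}$. Then
$F\cong F'$.
\end{lemma}
\begin{proof}
By Riemann--Roch, $F$ and $F'$ have the same Chern character, so
$\chi(F',F)=2-n$. Suppose that $\Hom(F,F')=\Hom(F',F)=0$. Then
$\Ext^2(F',F)=\Hom(F,F'(-C))^\vee=0$, and so $\dim\Ext^1(F',F)=n-2$. But the
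restriction sequence gives an injection
\[
\CC^n=\Hom(F|_C,F'|_C)\hookrightarrow\Ext^1(F,F'(-C))=\Ext^1(F',F)^\vee ,
\]
which is impossible. So there is a nonzero map in one of the two directions. It
is injective by Lemma~\ref{lem:sub}. Its determinant is a nonzero section of
$\cO_X$, so it is an isomorphism.
\end{proof}

\begin{lemma}\label{lem:two}
If $n=2$ and $F_z$ has a critical subsheaf, then $z_1-z_2\notin\ZZ\delta$.
\end{lemma}
\begin{proof}
Let $G_1$ be critical and $G_2=F_z/G_1$. We may assume $G_a|_C=V_{z_a}$. For
$m\ge1$, every map $G_a\to G_a(-mC)$ vanishes on $C$. It is therefore divisible
by every power of $\varphi$, and so it is zero. Thus $\Ext^2(G_a,G_a)=0$ and
$\End G_a=\CC$, so that $\chi(G_a,G_a)\le1$. Put $\gamma=[G_1]-[G_2]$ and
$\xi=c_1(\gamma)\in\Lambda$. Then
\[
-\xi^2=\chi(\gamma,\gamma)=2\chi(G_1,G_1)+2\chi(G_2,G_2)-\chi(F_z,F_z)\le4 .
\]
If $\sigma(\xi)=z_2-z_1$ equals $m\delta$, then \eqref{eq:G} gives $\xi=mC$. So
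$c_1(F_z)=2c_1(G_2)+mC$, contrary to Definition~\ref{def:adm}.
\end{proof}

Finally we identify the explicit equations. By \eqref{eq:seq}, for $1\le j\le r$
we can choose $n$ sections of $\cO(D+(r-j)C)$ which restrict to a basis on $C$.
They define a map
\[
\bigoplus_{j=1}^r\cO(jC)^{\oplus n}\longrightarrow\cO(D+rC),
\]
which is surjective because $|D|$ has no base points. Let $\cE_r$ be its kernel.
We write $\Theta(G)=(\sL_\cO G)(C)$.

\begin{lemma}\label{lem:expl}
We have $\cE_r[1]=\Theta^r(\cO(D))$, and $(\cO,\cE_r)$ is admissible of type
$(n,r,-1)$. For this pair $F_z|_P=\Phi_z(P)$ for all $P\in U$, and {\rm(L1)}
defines an isomorphism $F_z|_U\to F_{z+qe_i-qe_j}|_U$ for generic $z$.
\end{lemma}
\begin{proof}
View the displayed map as a two-term complex; for $r=0$ it is $\cO(D)$. By
\eqref{eq:coh} and \eqref{eq:seq}, its hypercohomology is $H^0(\cO_C(D+rC))$.
Hence $\Theta$ turns it into the complex for $r+1$. By (M) the pair $(\cO,\cE_r)$
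is exceptional, and $\Ext^*(\cO,\cE_r)=H^0(\cO_C(D+rC))$, in degree $1$. Also
$\rk\cE_r=nr-1$ and $c_1(\cE_r)=-D+(nr(r+1)/2-r)C$. So the pair is admissible,
and $Z$ is given by $\sum z_a=\sigma(D)+q$.

Let $x\in H^0(\cO_C(D+rC))$ have zeros $z_1,\dots,z_n$, and lift it to $\Phi$.
The corresponding extension is
\begin{equation}\label{eq:Fx}
F_x=\ker\Big(\cO\oplus\bigoplus_{j=1}^r\cO(jC)^{\oplus n}\to\cO(D+rC)\Big).
\end{equation}
On $U$ this is the kernel of the evaluation map
$\Phi_z\otimes\cO_U\to\cO_U(D)$, with fibres $\Phi_z(P)$.

We check that the labels agree with those of Lemma~\ref{lem:fam}. Consider the
subsheaf $\cO_C(P_{z_a})\subset\cO_C(D+rC)$ through which $x$ factors. Each $N^j$
has a nonzero map to it, vanishing only at $P_{z_a-j\delta}$. So $F_x|_C$ contains the
kernel of a surjection $\bigoplus_{j=0}^rN^j\to\cO_C(P_{z_a})$. This kernel has
rank $r$, degree $-1$ and $\sigma(\det)=c-z_a$. It is stable because $F_x|_C$ is
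semistable of the same slope, so it is $V_{z_a}$. Thus $x=\pi(z)$ when the $z_a$
are distinct, and then always, by continuity.

Now let $\Gamma=\Gamma_j$ be smooth, with equation $s$, and put $v=z-qe_j$. Let
$W_l$ be the space of sections of $\cO_\Gamma(D+rC)$ vanishing at all $P_{v_a}$
with $a\ne l$. This line bundle has degree $n-2+nr$, so $\dim W_l=nr$. The
restriction $\Phi_z\to W_j$ has kernel $\CC s\varphi^r$, and so it is onto. The
snake lemma gives
\[
F_z|_U\cong\ker\big(W_j\otimes\cO_U\to\cO_{\Gamma\cap U}(D)\big).
\]
The same holds for $z+qe_i-qe_j=v+qe_i$, with $W_i$ in place of $W_j$.
Multiplication by $(g-g_{v_j})/(g-g_{v_i})$ maps $W_j$ onto $W_i$. This function
is a unit on $\Gamma\cap U$, so it identifies the two kernels. This
identification is (L1).
\end{proof}

\section{The compatibility}\label{sect:comp}

The proof has four steps.
\begin{enumerate}\itemsep=0pt
\item Modifying $F_z$ along $C$ gives the matrices $A_\lambda$.
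\item Comparing the two blow-downs gives $B$ and the compatibility.
\item The matrices $A_\lambda(z;P)$, up to gauge, determine $P$.
\item For \eqref{eq:I1} and \eqref{eq:I2}, the remaining scalar factor equals $1$.
\end{enumerate}
For bundles $G,G'$ on $X$, a nonzero map $G|_U\to G'|_U$ has a pole of some order
$m\in\ZZ$ along $C$. Its \emph{leading term} is a nonzero map
$G|_C\to G'|_C\otimes N^m$.

\medskip\noindent Step 1:
\begin{lemma}\label{lem:A}
For $\lambda=e_i-e_j$ there is an isomorphism
$A_\lambda(z):F_z|_U\to F_{z+q\lambda}|_U$, rational in $z$ and unique up to a
scalar function of $z$. It extends to a map $F_z\to F_{z+q\lambda}(C)$. The
product of these matrices along any closed path in the lattice is a scalar
independent of $P$.
\end{lemma}
\begin{proof}
Let $z$ be general and $F|_C=\bigoplus V_{z_a}$. The kernel $F'$ of
$F\to V_{z_i}$ is a bundle, equal to $F$ on $U$, with $c_1(F')=c_1(F)-rC$. The
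sequence
\[
0\to V_{z_i}\otimes N^{-1}\to F'|_C\to\bigoplus_{a\ne i}V_{z_a}\to0
\]
splits by (E). Since $F$ and $V_{z_i}$ have the same slope and $C^2=0$, the
numbers $\chi(F,V_{z_i})$, $\chi(V_{z_i},F)$ and $\chi(V_{z_i},V_{z_i})$,
computed on $X$, all vanish. Hence $\chi(F',F')=\chi(F,F)$.

Repeating this and twisting by multiples of $C$, we get for every $\kappa\in\ZZ^n$
a bundle $F_z^\kappa$, equal to $F_z$ on $U$, with
\begin{equation}\label{eq:Hecke}
F_z^\kappa|_C=\bigoplus V_{z_a+q\kappa_a},\qquad
c_1(F^\kappa_z)=c_1(F_z)-r\Big(\sum\kappa_a\Big)C,\qquad
\chi(F_z^\kappa,F_z^\kappa)=2-n .
\end{equation}
Lemma~\ref{lem:uniq} gives $F_z^\lambda\cong F_{z+q\lambda}$, and this defines
$A_\lambda(z)$.

A leading term of order $m$ of a map $F_z|_U\to F_{z+q\lambda}|_U$ sends some
$V_{z_a}$ nontrivially to some $V_{z_b+q\lambda_b-qm}$. This forces $a=b$ and
$m=\lambda_a\le1$. In the same way an endomorphism of $F_z|_U$ has no pole, so it
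is a scalar by Lemma~\ref{lem:fam}. This proves the uniqueness and the last
claim. Finally, $\Hom(F_z,F_{z+q\lambda}(C))$ is one-dimensional for all general
$z$. By cohomology and base change it has a generator that is rational in $z$.
\end{proof}

\noindent Step 2:
\begin{lemma}\label{lem:B}
For every $\alpha\in\Lambda$ there are a translation $z\mapsto\dot z$ and an
isomorphism $B(z)$ as in Definition~\ref{def:gen}, rational in $z$. After
multiplying each $\dot A_\lambda$ by a scalar function of $z$ alone, we have
\begin{equation}\label{eq:comp}
\dot A_\lambda(\dot z;P)\,B(z;P)=B(z+q\lambda;P)\,A_\lambda(z;P)
\qquad\text{for all }P\in U .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:Kac},
\[
c_1(\dot F)=T_{r\alpha}c_1(F)=c_1(F)+nrd\,\alpha-rmC,\qquad
m=ndr\,\alpha^2/2+\alpha\cdot c_1(F)\in\ZZ .
\]
Fix $\kappa$ with $\sum\kappa_a=m$. By \eqref{eq:Hecke}, the bundle
$F_z^\kappa(d\alpha)$ has first Chern class $c_1(\dot F)$. Its restriction to $C$
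is $\bigoplus V_{\dot z_a}$, where $\dot z_a=z_a+q\kappa_a-rd\,\sigma(\alpha)$. For
general $z$ it is isomorphic to $\dot F_{\dot z}$ by Lemma~\ref{lem:uniq}. This
gives $B(z)$, which can be taken rational in $z$ as in Step 1. The two sides of
\eqref{eq:comp} are isomorphisms between the same bundles on $U$. They differ by
a scalar because $\End(F_z|_U)=\CC$.
\end{proof}

\noindent Step 3: Let $y_{i,m}:F_z\to\cQ(mC)$, for $m\ge0$, be the composite
\[
y_{i,m}=y\circ A_\lambda(z+(m-1)q\lambda)\circ\dots\circ A_\lambda(z),
\]
where $\lambda=e_i-e_j$ for some fixed $j\ne i$. We take $z$ general and such that
all these factors are defined and invertible on $U$.

\begin{lemma}\label{lem:sep}
Put $\cH=F_z^\vee\otimes\cQ$. The maps $y_{i,m}$ span $H^0(U,\cH)$. For every
finite set $S\subset U$, the evaluation map $H^0(U,\cH)\to\cH|_S$ is surjective.
\end{lemma}
\begin{proof}
Since $\Hom(F_z,F_{z+q\lambda})=0$, the map $A_\lambda(z)$ has a pole of order
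exactly one. Its leading term is an isomorphism between the $i$-th summands and
is zero on the others. By \eqref{eq:chi} we have $\Hom(V_u,\cE|_C)=0$, so $y$ is
nonzero on every summand. Hence, for $m\ge1$, the leading terms of
$y_{1,m},\dots,y_{n,m}$ form a basis of $H^0(\cH|_C\otimes N^m)$, which has
dimension $n$ by \eqref{eq:chi}. Together with $H^0(X,\cH)=\CC y$, this proves the
first claim.

Let $G\subset\cH$ be the saturated subsheaf generically spanned by the sections
on $U$ that vanish on $S$. These sections have finite codimension, so for large
$m$ they realize all leading terms of order $m$. Thus $h^0(G|_C\otimes N^m)=n$
for large $m$. Since $N$ has infinite order, this number is eventually the total
degree of the indecomposable summands of $G|_C$ of positive degree. But $\cH|_C$
is semistable of degree $n>0$, so its subsheaves of smaller rank have degree less
than $n$. Hence $G=\cH$.

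So there is a map $\cO_U^{\oplus l}\to\cH\otimes I_S|_U$ whose cokernel has
support of dimension at most one. This support is affine, since $U$ contains no
complete curve, and so the cokernel has no $H^1$. Next, $H^1(U,\cO)=0$ by
\eqref{eq:coh}, and $H^2$ of every coherent sheaf vanishes on the non-complete
surface $U$ \cite{Kl}. So the image has no $H^1$ either. Therefore
$H^1(U,\cH\otimes I_S)=0$, which is the second claim.
\end{proof}

\begin{lemma}\label{lem:inj}
Let $P,P'\in U$. Let $M(z):F_z|_P\to F_z|_{P'}$ be nonzero and rational in $z$,
and suppose that
\begin{equation}\label{eq:M}
M(z+q\lambda)A_\lambda(z;P)=A_\lambda(z;P')M(z)\qquad\text{for all }\lambda=e_i-e_j .
\end{equation}
Then $P'=P$, and $M$ is a constant scalar.
\end{lemma}
\begin{proof}
We first show that $M$ has no poles. Suppose that $\Delta\subset Z$ is an
irreducible polar divisor. The vectors $q\lambda$ generate a Zariski dense group
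of translations of the connected torus $Z$. So for some $\lambda=e_i-e_j$ the
divisors $\Delta_t=\Delta+tq\lambda$, $t\in\ZZ$, are distinct.

Along each $\Delta_t$, rescale $A_\lambda$ so that it is a nonzero map
$F_z\to F_{z+q\lambda}(C)$ for generic $z\in\Delta_t$. This does not affect
\eqref{eq:M}. Call $t$ \emph{bad} if this map is not injective. If $t$ is not
bad, the determinant is a nonzero multiple of $\varphi^{nr}$, so the map is
invertible on $U$. Then $M$ is regular along $\Delta_t$ if and only if it is
regular along $\Delta_{t+1}$. Since $M$ is regular along $\Delta_t$ for large
$|t|$ but not for $t=0$, there are at least two bad indices. Let $t<t'$ be
consecutive ones.

By Lemma~\ref{lem:sub}, $\Delta_t$ is one of the countably many irreducible
divisors $\sum_{a\in I}z_a={\rm const}\in\sigma(\Pic X)$. Replacing $I$ by its
complement $I^c$ if necessary, we assume $i\in I$. Let $z$ be a very general point
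of $\Delta_t$. Then $z_a-z_b\notin\ZZ\delta$ for $a\ne b$. For $n=2$ this is
Lemma~\ref{lem:two}, and for $n\ge3$ it holds because $z_a-z_b$ is not constant
on $\Delta_t$. The only proper partial sums that are constant on $\Delta_t$ are
those over $I$ and $I^c$. So every critical subsheaf at the points
$z+\ZZ q\lambda$ has type $I$ or $I^c$.

At these points the restriction of $A_\lambda$ to $C$ is, as in
Lemma~\ref{lem:sep}, an isomorphism between the $i$-th summands and zero on the
others. So at a bad index the kernel has type $I^c$, and the saturated image has
type $I$. In particular $F_{z+q\lambda}$ has a critical subsheaf of type $I$.

The intermediate maps are isomorphisms on $U$, and they carry this subsheaf to a
saturated subsheaf $G$ of $F_{z'}$, where $z'=z+(t'-t)q\lambda$. Its first Chern
class changes by a multiple of $C$, so $G$ is critical. The leading term of the
isomorphism between the two subsheaves shows that their types share an index. So
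$G$ has type $I$. Since $t'$ is bad, $F_{z'}$ also has a critical subsheaf $G'$ of
type $I^c$. The map $G\oplus G'\to F_{z'}$ is an isomorphism along $C$. Its
determinant cannot vanish on a complete curve in $U$, so it is an isomorphism on
$X$. This contradicts $\End F_{z'}=\CC$. Hence $M$ is regular on $Z$.

Since $H^0(Z,\pi^*\cO(-1))=0$, the map $M$ respects the sequence \eqref{eq:ext}.
It therefore induces a constant map $M_0:\cQ|_P\to\cQ|_{P'}$ with
$y(P')M(z)=M_0\,y(P)$ for all $z$. By \eqref{eq:M} the same relation holds with
$y_{i,m}$ in place of $y$. By Lemma~\ref{lem:sep}, for very general $z$,
\[
s(P')\,M(z)=M_0\,s(P)\qquad\text{for all }s\in H^0(U,\cH).
\]
If $P\ne P'$, we can take $s(P)=0$ and $s(P')$ arbitrary, which gives $M=0$. So
$P=P'$. Then $sM(z)=M_0s$ for every linear map $s:F_z|_P\to\cQ|_P$. Hence $M(z)$
and the constant map $M_0$ are the same scalar.
\end{proof}

\noindent Step 4: Take $n=2$, the pair $(\cO,\cE_r)$ and $\alpha=E_2-E_1$. We write
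$z$ for $(z,h_1+q-z)$, so that $\pi(z)=\pi(h_1+q-z)$. Dotted objects are now
labelled by the new parameter on $C$. Let $A$ and $\dot A$ be given exactly by
\eqref{eq:I1}.

\begin{lemma}\label{lem:L2}
One can choose $\dot z=z$ and normalize $B$ so that $\dot L=BL$ satisfies
\eqref{eq:I2}. Then $\dot A(z)B(z)=B(z+q)A(z)$, with no further scalar factor.
\end{lemma}
\begin{proof}
Put $\theta=\alpha+rC$ and $F'_x=\dot F_x(\theta)$. By \eqref{eq:Kac},
$c_1(F'_x)=c_1(F_x)$. Twisting by $\theta$ lowers the label of $V_u$ by
$r\sigma(\theta)=r(u_2-u_1+q)$. So $F'_z|_C\cong F_z|_C$ for general $z$, by
\eqref{eq:par}, and $F_z\cong F'_z$ by Lemma~\ref{lem:uniq}. Hence, for some
integer $m$, there is a map $B^0:\cF\to\cF'\otimes\cO_{\PP^1}(m)$ on
$X\times\PP^1$ which is nonzero for every $x$ and invertible for general $x$.

\smallskip
(a) \emph{The second equation.} By the uniqueness in \eqref{eq:R}, if $L$ is
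divisible by $\varphi^j$, then so is $R[L]$. So $R$ defines a map from the direct
sum in \eqref{eq:Fx} to $\cO(rC+E_2)$. Along $E_1$ it agrees with the map to
$\cO(H_1+rC)$. It therefore restricts to a map $R:F_x\to\cO(\theta)$. This
restriction is nonzero for every $x$. Otherwise $R$ would factor through
$\cO(H_1+rC)$, whereas $H^0(\cO(E_2-H_1))=0$ and $R[\varphi^r]\ne0$.

The map $\dot yB^0$ is also nonzero for every $x$. Indeed $\dot\cE_r(\theta)$ has
slope $-2/(2r-1)<-1/r$, so $\Hom(F_x,\dot\cE_r(\theta))=0$ by \eqref{eq:slope}.
By Lemma~\ref{lem:fam}, $R$ and $\dot yB^0$ are proportional for general $x$.
Their ratio has no zeros or poles on $\PP^1$. Hence $m=1$, and we may assume
$\dot yB^0=R$.

The map $\dot y$ is restriction to $C$. So $\dot L(P_1)=\ell(x)\,\dot y(\dot L)$,
where $\ell$ is a linear form on $\PP^1$ vanishing at $\pi(u_1)$. Thus
$B=B^0/\ell$ satisfies \eqref{eq:I2}.

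\smallskip
(b) \emph{The determinant of $B$.} Let $z=u_1$. The restrictions to $E_1$ of the
elements of $\Phi_z$ vanish at $E_1\cap C$, so they span at most $r$ dimensions.
Hence some subspace $\Phi'\subset\Phi_z$ of dimension $r+1$ vanishes on $E_1$.
The kernel of $\Phi'\otimes\cO_U\to\cO_U(H_1-E_1)$ extends to a subsheaf of
$\ker R\subset F_z$ of rank $r$ and degree at least $-1$. If $F_z$ were
isomorphic to $F'_z$, we would have $\ker R\cong\dot\cE_r(\theta)$, contrary to
\eqref{eq:slope}. So $F_z\not\cong F'_z$ at $z=u_1$. The same argument for the
inverse translation applies at $z=\dot u_2=u_2+q$.

The points $\pi(u_1)$ and $\pi(u_2+q)$ are distinct by \eqref{eq:G}. At each of
them $B^0$ has generic rank $r$, by Lemma~\ref{lem:sub}, so $\det B^0$ vanishes
to order at least $r$. Since $\det B^0$ is a section of $\cO_{\PP^1}(2r)$, these
are all its zeros. On the $z$-curve we obtain
\begin{equation}\label{eq:detB}
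\dv\det B=r\big([u_2+q]+[h_1-u_2]-[u_1]-[h_1+q-u_1]\big).
\end{equation}

(c) \emph{The determinant of $A$.} It is independent of $P$, because regular
functions on $U$ are constant. Let $\Gamma_z\subset X$ be the full fibre $f=f_z$,
put $\cL=\cO(H_1+rC)$, and take $P\notin\Gamma_z$. Restriction identifies
$\Phi_z(P)$ with $H^0(\Gamma_z,\cL(-P_z))$, and $\Phi_{z+q}(P)$ with
$H^0(\Gamma_z,\cL(-P_{h_1-z}))$. Then $A(z)=\mu_{h_1-z}\,\mu_z^{-1}$, where
\[
\mu_z:H^0(\Gamma_z,\cL(-H_2))\to H^0(\Gamma_z,\cL(-P_z))
\]
is multiplication by $g-g_z$. After the scalar poles of $g_z$ are removed,
$\mu_z$ is invertible unless $g-g_z$ vanishes on a component of $\Gamma_z$. This
happens only at $z=u_i$.

Near $z=u_i$, the parameter $z$ is a local coordinate on the $f$-line, because
$2u_i\ne h_1$. Over this neighbourhood the divisor of $g-g_z$ on $X$ is a branch
of $C$ plus $E_i$. The bundle $\cL(-H_2)$ has no $H^1$ on the fibres. So the
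cokernel of $\mu$ is $H^0(\cO_{E_i}(r-1))$, which has length $r$. Therefore
\begin{equation}\label{eq:detA}
\dv\det A=r\sum_{i=1}^8\big([h_1-u_i]-[u_i]\big)+\Delta_g ,
\end{equation}
where $\Delta_g$ comes from the poles of $g_z$ and $g_{h_1-z}$. The divisor
$\Delta_g$ is the same for $\dot A$.

\smallskip
(d) \emph{The scalar.} As in Step 2, $\dot A(z)B(z)=\rho(z)B(z+q)A(z)$ for an
elliptic function $\rho$. By \eqref{eq:detB} and \eqref{eq:detA},
\[
\dv\det\dot A-\dv\det A+\dv\det B
=r\big([u_2]+[h_1-u_2-q]-[u_1-q]-[h_1-u_1]\big).
\]
This is the divisor of $\det B(z+q)$, so $\rho$ is constant. Choose one of the
four solutions of $2z=h_1$ at which $g_z$ is finite. There $\pi(z+q)=\pi(z)$, and
$A(z)$ and $\dot A(z)$ are the identity. Also $B(z+q)=B(z)$ is finite and
invertible, by \eqref{eq:G}. Hence $\rho=1$.
\end{proof}

We can now state the main result.

\begin{theorem}[Compatibility in every rank]\label{thm:main}
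Assume \eqref{eq:G}. Let $n\ge2$, let $d/r$ be a reduced fraction, and let
$\alpha\in\Lambda$.
\begin{enumerate}\itemsep=0pt
\item[\rm(1)] The $nr\times nr$ matrices $A_\lambda(z;P)$ of \eqref{eq:Lax} exist
for all $P\in U$, and they are elliptic in the $n-1$ spectral variables. For
$n\ge3$ they are mutually consistent up to scalars independent of $P$. For the
pair $(\cO,\cE_r)$, where $d=-1$, they are given by {\rm(L1)}.
\item[\rm(2)] Normalize $\dot A_\lambda$ as in Lemma~\ref{lem:B}, and let
$P,P'\in U$. The equations
\[
\dot A_\lambda(\dot z;P')\,\tilde B(z)=\tilde B(z+q\lambda)\,A_\lambda(z;P)
\qquad(\lambda=e_i-e_j)
\]
have a nonzero solution $\tilde B$, rational on $Z$, if and only if the old
coordinates of $P$ and the new coordinates of $P'$ solve the elliptic Painlev\'e
equation for $T_\alpha^r$. In that case $\tilde B$ is a constant multiple of
$B(z;P)$.
\item[\rm(3)] For $n=2$, $d=-1$ and $\alpha=E_2-E_1$, the Lax pair is
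\eqref{eq:I1}, \eqref{eq:I2}.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) follows from Lemmas~\ref{lem:expl} and~\ref{lem:A} and
Proposition~\ref{prop:all}. If $P'=P$ in $X$, then $B(z;P)$ solves the equations
in (2), by Lemma~\ref{lem:B}. Conversely, let $\tilde B$ be a nonzero solution.
By \eqref{eq:comp} at $P'$, the matrix $M(z)=B(z;P')^{-1}\tilde B(z)$ satisfies
\eqref{eq:M}. Lemma~\ref{lem:inj} shows that $P'=P$ and that $M$ is a constant
scalar. Part (3) is Lemma~\ref{lem:L2}.
\end{proof}

Proposition~\ref{prop:intro} follows from (2) and (3). Indeed, $R=\dot yB^0$ is
surjective for general $z$, so a map satisfying \eqref{eq:I2} cannot be zero.
By Lemma~\ref{lem:sep}, the values $\dot L(z+mq)(P_1)$, $m\in\ZZ$, determine a
solution $\dot L(z)$. So the single equation \eqref{eq:I2} determines the whole
deformation.

\appendix
\section{Discussion on general slopes}\label{sect:slopes}

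\begin{proposition}\label{prop:all}
For every $n\ge2$ and every reduced fraction $d/r$, an admissible pair of type
$(n,r,d)$ is obtained from line bundles by finitely many mutations and twists.
\end{proposition}
\begin{proof}
Twisting by $\cO(E_1)$ preserves admissibility and replaces $d$ by $d+r$. By
Lemma~\ref{lem:expl}, we may therefore assume $-1<d/r<0$. With $D$ as in
Section~\ref{sect:lax}, put
\[
\beta=E_1+E_6-H_2,\qquad E=2H_1+H_2-E_1-\dots-E_5 .
\]
Then $\beta$ is a root, $E=T_{E-E_8}(E_8)$ is a $(-1)$-curve, and
$\beta\cdot D=\beta\cdot E=-1$. The classes $D-\beta$ and $E-\beta$ are the
reflections of $D$ and $E$ in $\beta$, so they are classes of smooth rational
curves. Thus the line bundles of $-\beta$, $-D$, $-E$, $\beta-D$ and $\beta-E$ have
no cohomology. Neither has $\cO(D-E)$, whose derived direct image on
$\PP^1\times\PP^1$ is $\cO(-1,k-1)$. Hence $(\cO,\cO(\beta),\cO(D),\cO(E))$ is
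exceptional.

Apply $\Theta$ twice to the last three terms. We have $\Theta(\cO(E))=\cO_E$ and
$\Theta(\cO_E)=\cO(C-E)[1]$. Up to shifts, (M) gives the exceptional collection
\[
(\cA,\cQ,\cE,\cB)=\big(\cO,\ \cO(\beta+2C),\ \cE_2,\ \cO(C-E)\big).
\]
With $a=(1,0)$ and $b=(1,-1)$, it satisfies
\begin{equation}\label{eq:ab}
\nu(\cA)=\nu(\cQ)=a,\qquad\nu(\cE)=(n-1)a+nb,\qquad\nu(\cB)=b,\qquad\chi_C(a,b)=-1 .
\end{equation}

Now consider any exceptional collection of bundles satisfying \eqref{eq:ab}. By
Lemma~\ref{lem:res}, $\chi(\cA,\cQ)=0$. The class $[\cA]-[\cQ]$ has rank zero and
Euler pairing $2$ with itself, so $c_1(\cA)-c_1(\cQ)$ is a root. By \eqref{eq:G},
$\cA|_C\not\cong\cQ|_C$, and hence $\Ext^*(\cA,\cQ)=0$. By Lemma~\ref{lem:res} and
(E), the pairs
\[
(\cA,\cE),\quad(\cQ,\cE),\quad(\cA,\cB),\quad(\cQ,\cB),\quad(\cE,\cB)
\]
have only $\Ext^1$, of dimensions $n$, $n$, $1$, $1$, $n-1$. Their mutations are
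universal extensions, so they are again bundles. By (M), the collections
\[
\big(\cA(-C),\ \cQ,\ \sL_\cA\cE,\ \sL_\cA\cB\big),\qquad
\big(\sR_\cB\cA,\ \sR_\cB\cQ,\ \sR_\cB\cE,\ \cB(C)\big)
\]
are exceptional. They satisfy \eqref{eq:ab} with $(a,b)$ replaced by $(a,a+b)$
and by $(a+b,b)$, respectively.

These are the two moves of the Stern--Brocot tree. So $a+b$ runs through all
coprime pairs $(r,d)$ with $-1<d/r<0$, and $\nu(\cQ)+\nu(\cE)=n(a+b)$. Each move
changes $c_1(\cQ)+c_1(\cE)$ by $nc_1(\cA)$ or $nc_1(\cB)$. For $n=2$ its initial
value is $\beta-H_1$ modulo $C$, which is not in $2\Pic X+\ZZ C$. Hence all the
pairs $(\cQ,\cE)$ obtained in this way are admissible.
\end{proof}

\end{document}
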